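\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\noindent{\bf #1.}\ }
\newcommand{\fin}{\hfill$\square$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Newman's theorem in several variables and\\ composition operators on the Wiener-Dirichlet algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\emph{{\bf Abstract.} We decide which Dirichlet polynomials, and more generally which smooth symbols involving finitely many primes, induce bounded composition operators on the algebra of absolutely convergent Dirichlet series. The answer is a local inequality for the Bohr lift of the symbol. It comes from a description of all the $C^\infty$ functions on $\TT^d$ whose powers are bounded in the Wiener algebra. Examples show that the criterion extends neither to finite smoothness nor to infinitely many primes. We also weaken the hypothesis of the compactness criterion of Bayart, Finet, Li and Queff\'elec, and prove that it cannot be removed: a bounded composition operator whose symbol takes its values in a strictly smaller half-plane need not be compact.}
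\bigskip

\noindent 2020 Mathematics Subject Classification -- primary: 47B33, secondary: 30B50 -- 42B05

\section{Introduction}

The Wiener-Dirichlet algebra $\cA^+$ consists of the series
\[
f(s)=\sum_{n\ge1}a_nn^{-s},\qquad \|f\|=\sum_{n\ge 1}|a_n|<+\infty .
\]
Its elements are analytic in $\CC_0$, where $\CC_\theta=\{\re s>\theta\}$. By a theorem of Gordon and Hedenmalm \cite{GH}, the operator $C_\phi f=f\circ\phi$ can act on $\cA^+$ only if
\begin{equation}\label{form}
\phi(s)=c_0s+\varphi(s),\qquad \varphi(s)=\sum_{n\ge1}c_nn^{-s},
\end{equation}
where $c_0\ge0$ is an integer and the series converges for $\re s$ large. All our symbols are non-constant, analytic in $\CC_0$ and of this form. Bayart, Finet, Li and Queff\'elec \cite[Theorem 3]{BFLQ} proved that:
\begin{itemize}
\item[(a)] $C_\phi$ is bounded on $\cA^+$ if and only if $\sup_n\|n^{-\phi}\|<+\infty$, and compact if and only if $\|n^{-\phi}\|\to0$;
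\item[(b)] if $C_\phi$ is compact, then $\phi(\CC_0)\subseteq\CC_\delta$ for some $\delta>0$, and the converse holds provided $\sum|c_n|<+\infty$.
\end{itemize}
They turned the boundedness criterion in (a) into an explicit condition for two families: symbols with multiplicatively independent frequencies, and symbols $c_0s+c_1+c_rr^{-s}+c_{r^2}r^{-2s}$ with $c_r,c_{r^2}>0$. Later, Li, Queff\'elec and Rodr\'{\i}guez-Piazza \cite{LQR} showed that $C_\phi$ may be compact although $\sum|c_n|=+\infty$, and that $\phi(\CC_0)\subseteq\CC_\delta$ does not force $C_\phi$ to be bounded. This leaves two natural questions. How can one read the boundedness of $C_\phi$ on its symbol, if only when $\varphi$ is a Dirichlet polynomial? And does the converse in (b) hold for every \emph{bounded} $C_\phi$?

The model for the first question is the one-variable theorem of Newman \cite{Ne} (see also Thom\'ee \cite{Th} and Hedstrom \cite{He}). It says that a function analytic near $\TT$, of non-constant modulus at most $1$ on $\TT$, has bounded powers in the Wiener algebra exactly when its points of modulus $1$ are ``ordinary'': the first non-linear term of its logarithm must not be purely imaginary. In several variables, Schreiber \cite{Sc} described the set where a function with bounded powers has modulus $1$. Sufficient conditions are due to Fedoryuk \cite{Fe}, Heiberg \cite{H2}, and Randles and Saloff-Coste \cite{RS} (see \cite{ARV} for recent refinements), and Heiberg \cite{H1} found a polynomial whose powers grow logarithmically. For unimodular functions, see the recent work of Ohrysko \cite{Oh}. To our knowledge, no necessary and sufficient condition was available in two or more variables, even for polynomials.

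We give such a condition for every $C^\infty$ function on $\TT^d$ (Theorem \ref{torus}). No assumption is made on the set of points of modulus $1$, or on the order of contact there. This answers the first question for all Dirichlet polynomials, and for all smooth symbols involving finitely many primes (Theorem \ref{main}). We do not obtain an explicit criterion for arbitrary symbols, but we prove that ours fails if either restriction is dropped. The second question has a negative answer (Theorem \ref{compact}).

Section 2 deals with powers in $A(\TT^d)$. Section 3 contains the boundedness theorem for $C_\phi$ and the examples which delimit it. Section 4 is about compactness, and Section 5 collects some remarks and questions.
\smallskip

Let us fix the notation. If $F(x)=\sum_ja_je^{i\xi_j\cdot x}$ on $\RR^d$, with distinct frequencies $\xi_j\in\RR^d$, we put $\|F\|=\sum|a_j|$. This covers the norms of $\cA^+$, of the Wiener algebra $A(\TT^d)$, and of its subalgebra $A^+(\TT^d)$ of Taylor series; we write $A^+=A^+(\TT)$. The norm is submultiplicative, is unchanged by conjugation and by multiplication by a character, and does not increase under composition with an affine map. Functions on $\TT^d$ are viewed as periodic functions on $\RR^d$. A smooth function is \emph{flat} at a point if its Taylor series there is zero. Finally, $u\asymp v$ means $cv\le u\le Cv$ with positive constants $c,C$.

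\section{Bounded powers in $A(\TT^d)$}

\subsection{The criterion}

If the powers of $f$ are bounded, then $|f|\le1$. So let $f\in C^\infty(\TT^d)$ with $|f|\le1$, and call $x_0$ a \emph{contact point} if $|f(x_0)|=1$. Near such a point we can write
\begin{equation}\label{germ}
f(x_0+x)=f(x_0)\,e^{ia\cdot x-h(x)},\qquad a\in\RR^d,\quad h(0)=0,\quad\nabla h(0)=0,
\end{equation}
and $\re h\ge0$. Extending Newman's terminology, we say that $h$, or the point $x_0$, is \emph{ordinary} if there are linearly independent real linear forms $\ell_1,\dots,\ell_r$ $(0\le r\le d)$ and even integers $m_j\ge2$ such that, near $0$,
\begin{equation}\label{ord}
\re h(x)\asymp|h(x)|\asymp \ell_1(x)^{m_1}+\cdots+\ell_r(x)^{m_r}.
\end{equation}
For $r=0$, this means that $h$ vanishes near $0$.

\begin{theorem}\label{torus}
Let $f\in C^\infty(\TT^d)$, with $|f|\le1$.
\begin{itemize}
\item[(a)] The following are equivalent:
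\begin{itemize}
\item[(i)] $\sup_{n\ge1}\|f^n\|<+\infty$;
\item[(ii)] every contact point is ordinary;
\item[(iii)] for every contact point there is $C$ such that, for $x,x'$ near $0$,
\begin{equation}\label{tri}
|h(x+x')|\le C\big(\re h(x)+\re h(x')\big).
\end{equation}
\end{itemize}
\item[(b)] If $f$ is real-analytic and these conditions fail, then $\|f^n\|\ge c\log n$ for some $c>0$ and all large $n$.
\end{itemize}
\end{theorem}

For instance, $(x_1-x_2^2)^2+x_2^4$ is ordinary, whereas $(x_1-x_2^2)^2+x_2^6$ and $x_1^2x_2^2+x_1^6+x_2^6$ are not. The ordinary points with $r=d$ are the points of positive homogeneous type of \cite{RS}, where the implication (ii)$\Rightarrow$(i) is proved for them. The main point of the theorem is the converse.

\subsection{Four lemmas}

Given positive weights $w=(w_1,\dots,w_r)$, we put $\delta_ty=(t^{w_1}y_1,\dots,t^{w_r}y_r)$. In any linear coordinates $(y,z)\in\RR^r\times\RR^{d-r}$, Taylor's formula in $y$ gives
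\begin{equation}\label{taylor}
h(y,z)=\sum_{w\cdot\alpha\le1}b_\alpha(z)\,y^\alpha+\sum_{w\cdot\alpha>1}g_\alpha(y,z)\,y^\alpha,
\qquad b_\alpha(z)=\frac{\partial_y^\alpha h(0,z)}{\alpha!},
\end{equation}
where both sums are finite and the $g_\alpha$ are smooth. The polynomial
\[
P(y)=\sum_{w\cdot\alpha=1}b_\alpha(0)\,y^\alpha
\]
has no linear term and satisfies $P(\delta_ty)=tP(y)$. We first select good coordinates and weights. The procedure is of the kind used by Catlin \cite{Ca} for the multitype, and by Schulz \cite{Sz} for convex functions.

\begin{lemma}\label{weights}
Let $h$ be smooth near $0$, with $h(0)=0$ and $\nabla h(0)=0$. One can choose $r\in\{0,\dots,d\}$, linear coordinates $(y,z)$ and weights $w_j\in(0,1)$ so that:
\begin{itemize}
\item[(a)] $b_\alpha$ is flat at $0$ whenever $w\cdot\alpha<1$ (if $r=d$, this means $b_\alpha=0$);
\item[(b)] $\partial_vP\not\equiv0$ for every $v\in\RR^r\setminus\{0\}$.
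\end{itemize}
\end{lemma}

\pf{Proof} Consider coordinates and weights satisfying (b), together with a number $\sigma\in(0,1]$ with $\sigma\le w_j<1$ for all $j$. Call these data admissible if every monomial $y^\alpha z^\beta$ occurring in the Taylor series of $h$ satisfies $w\cdot\alpha+\sigma|\beta|\ge1$, with strict inequality when $\beta\ne0$. The choice $r=0$, $\sigma=1$ is admissible. Take admissible data with $r$ maximal, and suppose that (a) fails.

Some monomials then have $w\cdot\alpha<1$, and these have $\beta\ne0$. Let $\sigma'$ be the largest value of $(1-w\cdot\alpha)/|\beta|$ among them. It exists since only finitely many $\alpha$ are involved, and $0<\sigma'<\sigma$. Give the variables $z$ the weight $\sigma'$. All monomials still have weight at least $1$. The sum $Q(y,z)$ of the terms of weight $1$ is a polynomial which depends on $z$, and $Q(y,0)=P(y)$.

The space $V=\{v\in\RR^d:\partial_vQ\equiv0\}$ is invariant under the maps $(y,z)\mapsto(\delta_ty,t^{\sigma'}z)$. Since $\sigma'$ differs from every $w_j$, it is the sum of its intersections with the $y$-space and the $z$-space. The first intersection is $\{0\}$ by (b), so $V$ is a proper subspace of the $z$-space. After a linear change of $z$, we have $z=(z',z'')$ and $V=\{y=0,\ z'=0\}$. Adjoin $z'$ to $y$, with weight $\sigma'$, and replace $\sigma$ by $\sigma'$. Then $P$ is replaced by $Q$, which does not involve $z''$, and the new data are admissible. This contradicts the maximality of $r$.\fin

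The next lemma says that a function of small norm cannot oscillate at many different scales. It rests on the classical embedding of the Wiener algebra in the Besov space $\dot B^0_{\infty,1}$.

\begin{lemma}\label{scales}
Let $K\ge2$ be an integer, let $\Gamma\subseteq\RR^d$ be a connected set containing $0$, and let $\Gamma^*=\{x:\operatorname{dist}(x,\Gamma)<2\}$. Let $\|F\|<+\infty$, and assume that $F=e^{-H}$ on $\Gamma^*$, where $H$ is smooth and:
\begin{itemize}
\item $|\re H|\le M$ on $\Gamma$;
\item $|\partial^\alpha H(0)|\le M$ for $1\le|\alpha|\le K$;
\item $|\partial^\alpha H|\le M$ on $\Gamma^*$ for $|\alpha|=K+1$.
\end{itemize}
Then $|\partial^\alpha H|\le Ce^{C\|F\|}$ on $\Gamma$ for $1\le|\alpha|\le K$, where $C$ depends only on $d,K,M$.
\end{lemma}

\pf{Proof} All constants below depend only on $d,K,M$. Fix a unit vector $v$, and put
\[
D(x)=\max\Big(1,\ \max_{1\le k\le K}|\partial_v^kH(x)|^{1/k}\Big).
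\]
Let $D(0)<\lambda<\sup_\Gamma D$. By connectedness, $D(x)=\lambda$ for some $x\in\Gamma$. The function $q(s)=H(x+sv/\lambda)-H(x)$ satisfies, on $[-1,1]$,
\[
q(0)=0,\qquad\max_{1\le k\le K}|q^{(k)}(0)|=1,\qquad|q^{(K+1)}|\le C.
\]
The functions with these properties form a relatively compact subset of $C^K[-1,1]$, whose closure contains no constant. Hence $G=e^{-q}$ is bounded in $C^3[-1,1]$, and $\int_{-1}^1(1-s^2)^2|G'|^2\,ds\ge c>0$.

Put $\psi=-\big((1-s^2)^2\,\overline{G'}\big)'$. This function has mean zero and is bounded in $C^1[-1,1]$. Therefore
\[
\Big|\int_{-1}^1\psi(s)e^{i\omega s}ds\Big|\le C\,m(\omega),\qquad m(\omega)=\min(|\omega|,1/|\omega|).
\]
An integration by parts gives $\int G\psi\ge c$. Since $F(x+sv/\lambda)=F(x)G(s)$, writing $F=\sum a_je^{i\xi_j\cdot x}$ we obtain
\[
ce^{-M}\le\Big|\int_{-1}^1F(x+sv/\lambda)\,\psi(s)\,ds\Big|\le C\sum_j|a_j|\,m(\xi_j\cdot v/\lambda).
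\]
The right-hand side does not depend on $x$. Integrate against $d\lambda/\lambda$, using $\int_0^\infty m(\omega/\lambda)\,d\lambda/\lambda\le2$. This gives $\log\big(\sup_\Gamma D/D(0)\big)\le C\|F\|$. Finally, $D(0)\le C$, and each $\partial^\alpha$ is a linear combination of operators $\partial_v^{|\alpha|}$.\fin

The last two lemmas are needed only when $f$ is not analytic. We denote by $\cM$ the mean value of an almost periodic function on $\RR$.

\begin{lemma}\label{idem}
Let $G\colon\RR\to[0,1]$ with $\|G\|<+\infty$, and let $\mu=\cM(G)$. Then
\[
\cM\big(G(1-G)\big)\ge e^{-2\pi\|G\|}\,\mu(1-\mu).
\]
\end{lemma}

\pf{Proof} Write $G=\sum a_je^{i\xi_jx}$. For $\lambda>0$, let $k_\lambda(s)=e^{-|s|/\lambda}/(2\lambda)$ and
\[
V(\lambda)=\cM\big(G\,(1-k_\lambda*G)\big)=\mu-\sum_j\frac{|a_j|^2}{1+\lambda^2\xi_j^2}.
\]
Thus $V(0^+)=\cM(G(1-G))$ and $V(+\infty)=\mu(1-\mu)$. Put
\[
W_\lambda(x)=\int_\RR\big(G(x-s)-G(x)\big)\operatorname{sgn}(s)\,k_\lambda(s)\,ds
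=\sum_j\frac{-i\lambda\xi_j}{1+\lambda^2\xi_j^2}\,a_je^{i\xi_jx}.
\]
By Parseval's formula, $\lambda V'(\lambda)=2\cM(|W_\lambda|^2)$. For $a,b\in[0,1]$ we have $|a-b|\le a(1-b)+b(1-a)$, whence $\cM(|W_\lambda|)\le2V(\lambda)$. It follows that
\[
V'(\lambda)\le\frac4\lambda\,V(\lambda)\,\|W_\lambda\|_\infty\le4V(\lambda)\sum_j\frac{|a_j|\,|\xi_j|}{1+\lambda^2\xi_j^2}.
\]
The integral of the last sum over $(0,+\infty)$ is at most $\frac\pi2\|G\|$, and Gronwall's lemma concludes.\fin

\begin{lemma}\label{flat}
Let $g\colon\RR\to[0,1]$ be smooth, with $\sup_n\|g^n\|<+\infty$. If $1-g$ is flat at $0$, then $g\equiv1$.
\end{lemma}

We shall use, here and later, the following standard fact. If $\chi\in C_c^\infty(\RR^d)$ and a period is fixed, then
\begin{equation}\label{period}
\text{the periodizations of }\chi(x)e^{i\xi\cdot x}\text{ have norms bounded uniformly in }\xi.
\end{equation}
Indeed, up to a constant factor, their coefficients are the values of the rapidly decreasing function $\widehat\chi$ on a translate of a fixed lattice.
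\medskip

\pf{Proof of Lemma \ref{flat}} Suppose $g\not\equiv1$. By almost periodicity, there are $s_1<0<s_2$ with $g(s_1),g(s_2)<1$. Choose $\chi\in C_c^\infty(\RR)$ with $0\le\chi\le1$, equal to $1$ on $[s_1,s_2]$, and such that $g\le\theta<1$ wherever $0<\chi<1$. Let $G_n$ be the periodization of $\chi g^n$, the period being twice the diameter of the support of $\chi$. Then $\mu_n=\cM(G_n)\le1/2$, and $\|G_n\|$ is bounded by (\ref{period}). Lemma \ref{idem} gives $c\in(0,1)$ such that
\[
\mu_{2n}\le\cM(G_n^2)+\theta^{2n}\le(1-c)\mu_n+\theta^{2n}.
\]
Hence $\mu_n=O(n^{-\gamma})$ along the powers of $2$, for some $\gamma>0$. But flatness implies that $g^n\ge1/2$ on $|s|\le n^{-\gamma/2}$ for large $n$, a contradiction.\fin

\subsection{Proof of Theorem \ref{torus}}

\noindent{\bf (ii)$\Rightarrow$(i).} By a partition of unity, it suffices to bound $\|\chi f^n\|$ when $\chi$ is smooth and supported near a given point $x_0$, which we translate to $0$. If it is not a contact point, $\chi f^n$ tends to $0$ in $C^d$, hence in $A(\TT^d)$.

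Otherwise, complete the forms $y_j=\ell_j$ to coordinates $(y,z)$, and put $w_j=1/m_j$ and $\rho(y)=\sum y_j^{m_j}$. By (\ref{ord}), the functions $H_n(y,z)=nh(\delta_{1/n}y,z)$ stay bounded as $n\to\infty$, for each $y$ and each small $z$. So the terms with $w\cdot\alpha<1$ in (\ref{taylor}) vanish. It follows that, on the support of $\chi(\delta_{1/n}y,z)$, each derivative of $H_n$ is bounded by a polynomial in $|y|$ independent of $n$. On this support $z$ is bounded and $\re H_n\ge c\rho(y)$. Thus the functions
\[
\chi(\delta_{1/n}y,z)\,e^{-H_n(y,z)}
\]
are bounded in the Schwartz space, and their Fourier transforms are bounded in $L^1(\RR^d)$. This last norm is invariant under linear changes of variables and multiplication by characters. So the Fourier transform on $\RR^d$ of $\chi f^n$ is bounded in $L^1$. Fourier inversion and (\ref{period}), applied with a cut-off equal to $1$ on the support of $\chi$, now show that $\|\chi f^n\|$ is bounded.
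\medskip

For the other assertions, fix a contact point and use the coordinates and weights of Lemma \ref{weights}.
\medskip

\noindent{\bf (i)$\Rightarrow$(ii), and (b).} We proceed in three steps.
\smallskip

\noindent\emph{Step 1: either $\re P>0$ on $\RR^r\setminus\{0\}$, or $\|f^n\|\ge c\log n$ for large $n$.}

We may assume $r\ge1$. Let $K=\deg P\ge2$ and $H_n(y)=nh(\delta_{1/n}y,0)$. By (\ref{taylor}) and Lemma \ref{weights}(a),
\[
H_n(y)-P(y)=\sum_{w\cdot\alpha>1}n^{1-w\cdot\alpha}\,g_\alpha(\delta_{1/n}y,0)\,y^\alpha .
\]
If $\eps>0$ is small enough, this difference and its derivatives up to the order $K+1$ tend to $0$ uniformly on $|y|\le n^{2\eps}$. In particular $\re P\ge0$. By (\ref{germ}), $e^{-H_n}$ coincides on this ball with a function $F_n$ such that $\|F_n\|\le\|f^n\|$.

Suppose that $\re P(v)=0$ with $v\ne0$. We claim that
\begin{equation}\label{alpha}
\partial^\alpha P(v)\ne0\quad\text{for some $\alpha\neq 0$ with }w\cdot\alpha<1.
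\end{equation}
Indeed, $\partial^\alpha P$ is constant if $w\cdot\alpha=1$, and zero if $w\cdot\alpha>1$. If (\ref{alpha}) failed, Taylor's formula at $v$ would thus read $P(v+y)=P(v)+P(y)$. Then $P(y+kv)=P(y)+kP(v)$ for all $k\in\NN$, hence for all real $k$. So $\partial_vP$ would be constant, equal to $\partial_vP(0)=0$, against Lemma \ref{weights}(b).

By homogeneity, $\re P$ vanishes on the curve $\Gamma=\{\delta_tv:0\le t\le n^\eps\}$. For large $n$, the set $\Gamma^*$ lies in the ball $|y|\le n^{2\eps}$, so Lemma \ref{scales} applies to $F_n$ with $M$ independent of $n$. At the endpoint of $\Gamma$ it gives
\[
n^{\eps(1-w\cdot\alpha)}|\partial^\alpha P(v)|-o(1)\le Ce^{C\|f^n\|},
\]
that is, $\|f^n\|\ge c\log n$.
\smallskip

\noindent\emph{Step 2: if (i) holds, or if $f$ is analytic, then $b_\alpha=0$ near $0$ whenever $w\cdot\alpha<1$.}

This is contained in Lemma \ref{weights}(a) if $f$ is analytic or if $r=d$. Assume (i) and $r<d$. Since $b_0$ is flat at $0$, Lemma \ref{flat} applies to $g(s)=|f(x_0+sv)|^2$ for every $v$ in the $z$-space. Hence $\re b_0=0$.

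Choose $\sigma\in(0,1)$ smaller than every $w_j$, an integer $K>1/\sigma$, and a small ball $B$ centred at $0$ in the $z$-space. This time, put
\[
H_n(y,z)=nh(\delta_{1/n}y,n^{-\sigma}z),\qquad\Gamma=\{0\}\times n^\sigma B.
\]
We have $\re H_n=0$ on $\Gamma$, and
\[
\partial_y^\alpha\partial_z^\beta H_n(y,z)=n^{1-w\cdot\alpha-\sigma|\beta|}\,(\partial_y^\alpha\partial_z^\beta h)(\delta_{1/n}y,n^{-\sigma}z).
\]
At the origin, this is zero if $w\cdot\alpha<1$, and bounded otherwise. The derivatives of order $K+1$ are bounded on $\Gamma^*$. As before, $e^{-H_n}$ is the restriction of a function of norm at most $\|f^n\|$. By Lemma \ref{scales}, the derivatives of orders $1$ to $K$ are bounded on $\Gamma$, uniformly for large $n$. In particular, $n^{1-\sigma}\nabla b_0$ stays bounded on $B$, and so does $n^{1-w\cdot\alpha}b_\alpha$ when $0<w\cdot\alpha<1$. Since $b_0(0)=0$, the claim follows.
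\smallskip

\noindent\emph{Step 3: if $\re P>0$ off the origin and the conclusion of Step 2 holds, then $h$ is ordinary.}

Restricting $P$ to the $j$-th axis shows that $m_j=1/w_j$ is an even integer. Put $\rho(y)=\sum y_j^{m_j}$. By homogeneity, $\re P\asymp|P|\asymp\rho$. Since $|y^\alpha|\le\rho(y)^{w\cdot\alpha}$, formula (\ref{taylor}) gives $h(y,z)=P(y)+o(\rho(y))$ as $(y,z)\to0$. This proves (\ref{ord}).
\smallskip

The three steps together give (i)$\Rightarrow$(ii) and (b).
\medskip

\noindent{\bf (ii)$\Leftrightarrow$(iii).} Clearly (\ref{ord}) implies (\ref{tri}). Conversely, assume (\ref{tri}), and put $u=\re h$. Since $P(y)=\lim_n nh(\delta_{1/n}y,0)$, the polynomial $P$ satisfies (\ref{tri}) on the whole of $\RR^r$. If $\re P(v)=0$, then $\re P(kv)=0$ for $k\in\NN$. So the polynomial $k\mapsto P(y+kv)$ is bounded on $\NN$, hence constant, and $v=0$ by Lemma \ref{weights}(b). As in Step 3, we obtain $u(y,0)\asymp\rho(y)$.

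Next, $u(0,z)\le(2C)^ku(0,2^{-k}z)$ for all $k$, and flatness forces $u(0,z)=0$. Two more applications of (\ref{tri}) give $|h(y,z)|\le Cu(y,0)$ and $u(y,0)\le Cu(y,z)$, whence (\ref{ord}).\fin

\section{Boundedness of composition operators on $\cA^+$}

\subsection{General results}

We call the symbol (\ref{form}) \emph{smooth} if $\varphi$ involves only finitely many primes $p_1,\dots,p_d$, and if $\sum|c_n|(\log n)^k<+\infty$ for every $k$. This holds in particular when $\varphi$ is a Dirichlet polynomial. The Bohr lift
\[
\Phi(x)=\sum_{n=p_1^{\alpha_1}\cdots p_d^{\alpha_d}}c_n\,e^{i\alpha\cdot x}
\]
is then in $C^\infty(\TT^d)$. Since the lift is an isometric homomorphism,
\begin{equation}\label{bohr}
\|n^{-\phi}\|=\|n^{-\varphi}\|=\|e^{-t\Phi}\|,\qquad t=\log n.
\end{equation}

\begin{theorem}\label{main}
Let $\phi$ be a smooth symbol.
\begin{itemize}
\item[(a)] $C_\phi$ is bounded on $\cA^+$ if and only if $\re\Phi\ge0$ and, at each zero $x_0$ of $\re\Phi$, the function
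\[
h(x)=\Phi(x_0+x)-\Phi(x_0)-\nabla\Phi(x_0)\cdot x
\]
is ordinary, or equivalently satisfies (\ref{tri}).
\item[(b)] If $\sum|c_n|n^\eps<+\infty$ for some $\eps>0$ and $C_\phi$ is not bounded, then $\|n^{-\phi}\|\ge c\log\log n$ for some $c>0$ and all large $n$.
\end{itemize}
\end{theorem}

\pf{Proof} If $\re\Phi$ takes a negative value, then $\|n^{-\phi}\|\ge n^c$ for some $c>0$, by (\ref{bohr}). Otherwise $f=e^{-\Phi}$ satisfies $|f|\le1$. Its contact points are the zeros of $\re\Phi$, and $h$ is the function in (\ref{germ}). If $k$ is the integer part of $t$, we have
\[
e^{-\|\Phi\|}\,\|f^k\|\le\|e^{-t\Phi}\|\le e^{\|\Phi\|}\,\|f^k\|.
\]
It remains to apply Theorem \ref{torus} and (a) of the Introduction, noting that $f$ is real-analytic under the assumption of (b).\fin

In one variable, the fact that $\Phi$ extends holomorphically to the disk excludes every exponent but $2$.

\begin{corollary}\label{one}
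Let $\phi(s)=c_0s+G(r^{-s})$, where $r\ge2$ is an integer and $G\in C^\infty(\overline\DD)$ is holomorphic in $\DD$ and non-constant. Put $U(x)=\re G(e^{ix})$. Then $C_\phi$ is bounded if and only if $U\ge0$ and $U''>0$ at every zero of $U$.
\end{corollary}

\pf{Proof} Since $\|n^{-\phi}\|=\|n^{-G}\|$, we may take $r=2$. Sufficiency is clear from Theorem \ref{main}. Conversely, let $C_\phi$ be bounded, so that $U\ge0$, and suppose after a rotation that $U(0)=U''(0)=0$. As $h$ is ordinary, $h(x)=O(x^4)$. By Hopf's lemma, $a=-G'(1)$ is positive. The function $\exp\big((G(1)-G)/a\big)$ is then a holomorphic self-map of $\DD$, equal to $z+O(|z-1|^4)$ as $z\to1$. By the theorem of Burns and Krantz \cite{BK}, the identity is the only such map. This is absurd, since an exponential has no zero.\fin

\noindent{\bf Remark.} This settles the case of complex coefficients in $\varphi(s)=c_1+c_rr^{-s}+c_{r^2}r^{-2s}$, raised in \cite[Section 5]{BFLQ}. A non-negative trigonometric polynomial of degree at most $2$ with a zero of order $4$ at $x_0$ is a multiple of $(1-\cos(x-x_0))^2$. Hence, when $U\ge0$, the operator $C_\phi$ is unbounded exactly for
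\[
\varphi(s)=i\tau+c\,(3+4\zeta r^{-s}+\zeta^2r^{-2s}),\qquad\tau\in\RR,\ c>0,\ |\zeta|=1.
\]

\subsection{Some examples}

We now show that Theorem \ref{main} is sharp. If $\Phi=1-zT$, where $z$ is a coordinate of the torus on which $T$ does not depend, then
\begin{equation}\label{poisson}
\|e^{-t\Phi}\|=e^{-t}\sum_{k\ge0}\frac{t^k}{k!}\,\|T^k\|.
\end{equation}
Our first example, which should be compared with that of \cite{H1}, concerns the rate in part (b).

\begin{proposition}
Let $\phi(s)=1-30^{-s}+\frac1{16}\,5^{-s}(1-2^{-s})^2(1-3^{-s})^2$. Then $\|n^{-\phi}\|\asymp\log\log n$ as $n\to\infty$.
\end{proposition}

\pf{Proof} We have $\Phi=1-e^{i(x_1+x_2+x_3)}f$, with $f=1-\sin^2(x_1/2)\sin^2(x_2/2)$. By (\ref{bohr}) and (\ref{poisson}), it suffices to prove that $\|f^k\|\asymp\log k$. At the origin, $f=e^{-h}$ with $h=x_1^2x_2^2\,g(x)$ and $g$ smooth and positive. This $h$ violates (\ref{tri}), and Theorem \ref{torus}(b) gives the lower bound.

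The other contact points are ordinary. By the proof of (ii)$\Rightarrow$(i), we need only bound $\|\chi f^k\|$ for $\chi$ supported near $0$. Use a dyadic partition of unity by $O(\log k)$ functions $\theta_j(x_1/\lambda_j)$, where $\lambda_j=2^jk^{-1/2}\le1$, $j\ge0$. Here $\theta_0$ is a fixed test function, and $\theta_1=\theta_2=\cdots$ is another, vanishing near $0$. In the $j$-th piece, substitute $x=(\lambda_jX_1,2^{-j}X_2)$. It becomes
\[
\theta_j(X_1)\,\chi(x)\exp\big(-X_1^2X_2^2\,g(x)\big).
\]
On its support $X_1$ is bounded; moreover $X_2$ is bounded if $j=0$, and $|X_1|\ge c$ if $j\ge1$. These functions are therefore bounded in the Schwartz space, and each piece has norm $O(1)$.\fin

Neither assumption in the definition of a smooth symbol can be dropped. In fact, beyond them, boundedness is no longer determined by the sizes of $\re h$ and $|h|$.

\begin{proposition}\label{limits}\
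\begin{itemize}
\item[(a)] For each $k\in\NN$ there are two symbols involving only the primes $2$ and $3$, with $\sum|c_n|(\log n)^k<+\infty$, such that one induces a bounded operator and the other does not. For both, $\re\Phi\ge0$ vanishes only at $0$, and $h$ satisfies (\ref{ord}) with the same forms and exponents.
\item[(b)] There are two Dirichlet series, absolutely convergent in the whole plane, such that one induces a bounded operator and the other does not. For both, $\Phi(0)=0$, and at $x_0=0$ we have
\[
\re\Phi(x)=\re h(x)\asymp|h(x)|\asymp\sum_{j\ge1}2^{-j}x_j^2,\qquad x\in[-\pi,\pi]^\infty.
\]
\end{itemize}
\end{proposition}

\pf{Proof} (a) Let $m>2k+4$ be even, let $\eta\in\{0,1\}$, and put
\[
T(z)=z^{m/2}-\frac{(1-z)^m}{4\,(2i)^m}\Big(2+\eta\,e^{-\frac{1+z}{1-z}}\Big),\qquad\phi(s)=1-2^{-s}\,T(3^{-s}).
\]
On the circle, $T(e^{ix})=e^{imx/2}(1-\kappa(x))$, where
\[
\kappa(x)=\tfrac14\sin^m(x/2)\,\big(2+\eta\,e^{-i\cot(x/2)}\big).
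\]
This function is of class $C^{k+2}$, which gives the decay of the coefficients. We have $|T|\le1-\frac14\sin^m(x/2)$, so $\re\Phi\ge0$ vanishes only at $0$. There, with $\ell=x_1+mx_2/2$,
\[
h=\ell^2/2+\kappa(x_2)+o(\ell^2+x_2^m),
\]
so that $\re h\asymp|h|\asymp\ell^2+x_2^m$. For $\eta=0$, Theorem \ref{main} shows that $C_\phi$ is bounded.

Let $\eta=1$, $\Lambda=j^{1/m}$ and $b=2^{-m-2}$. As $j\to\infty$, uniformly for $1\le y\le2$,
\[
\big(1-\kappa(y/\Lambda)\big)^j=\exp\big(-by^m(2+e^{-2i\Lambda/y})\big)+o(1).
\]
Expanding in powers of $e^{-2i\Lambda/y}$ and using the Riemann-Lebesgue lemma, we get
\[
\int_1^2\big(1-\kappa(y/\Lambda)\big)^je^{2i\Lambda/y}\,dy\longrightarrow-\int_1^2by^me^{-2by^m}dy\ne0.
\]
By van der Corput's lemma, $\int_1^2e^{i\xi y+2i\Lambda/y}dy=O(\Lambda^{-1/2})$ uniformly in $\xi\in\RR$. So the left-hand side is $O(\Lambda^{-1/2}\|T^j\|)$, and $\|T^j\|\to\infty$. By (\ref{poisson}), $C_\phi$ is not bounded.
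\smallskip

(b) For $\eta\in\{0,1/4\}$, put $g(z)=1-z+i\eta(1-z)^2$ and $\phi(s)=\sum_j2^{-j}g(p_j^{-s})$, where $p_j$ is the $j$-th prime. The stated estimates follow from
\[
\re g(e^{ix})\ge\tfrac12(1-\cos x),\qquad g(e^{ix})=-ix+\beta x^2+O(x^3),\quad\beta=\tfrac12-i\eta.
\]
Since the variables are separated,
\[
\|e^{-t\Phi}\|=\prod_{j\ge1}\|e^{-t2^{-j}g}\|,
\]
and every factor is at least $1$ because $g(1)=0$. For $\eta=0$, every factor equals $1$.

Let $\eta=1/4$. As $\tau\to+\infty$, the functions $\exp\big(-\tau g(e^{iy/\sqrt\tau})-i\sqrt\tau\,y\big)$ converge boundedly to $e^{-\beta y^2}$. The limit is the Fourier transform of a measure of total variation $(|\beta|/\re\beta)^{1/2}>1$. By weak$^*$ lower semicontinuity, $\liminf_{\tau\to\infty}\|e^{-\tau g}\|>1$. So the product tends to infinity with $t$.\fin

\section{Compactness of composition operators on $\cA^+$}

We come back to arbitrary symbols. In (b) of the Introduction, the assumption $\varphi\in\cA^+$ can be weakened, but it cannot be replaced by the boundedness of $C_\phi$.

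\begin{theorem}\label{compact}\
\begin{itemize}
\item[(a)] Assume that $e^{-t\varphi}\in\cA^+$ for all $t$ in some non-empty open interval of $(0,+\infty)$. Then $C_\phi$ is compact if and only if $\phi(\CC_0)\subseteq\CC_\delta$ for some $\delta>0$.
\item[(b)] Let $\delta>0$ and let $c_0\ge0$ be an integer. Choose any number $a_p>0$ for each prime $p$, and put $a_n=0$ for composite $n$. There is a holomorphic $G\colon\DD\to\CC_\delta$ such that $\phi(s)=c_0s+G(2^{-s})$ satisfies $n^{-\phi}\in\cA^+$ for all $n$, and
\[
\|n^{-\phi}\|-a_n\longrightarrow0.
\]
In particular, taking $a_p=1$, we get a bounded, non-compact operator $C_\phi$ with $\phi(\CC_0)\subseteq\CC_\delta$.
\end{itemize}
\end{theorem}

\pf{Proof of (a)} Only sufficiency has to be proved. If $\phi(\CC_0)\subseteq\CC_\delta$, then $\re\varphi\ge\delta$ in $\CC_0$ (see \cite{GH}, or \cite[Proposition 4]{BFLQ}). The function $N(t)=\|e^{-t\varphi}\|$ is submultiplicative. It is lower semicontinuous, since each coefficient of $e^{-t\varphi}$ is continuous in $t$. By Baire's theorem it is bounded on some $[a,b]$ with $0<a<b$, and therefore on $[ka,kb]$, where we fix $k$ with $k(b-a)\ge a$. Every large $t$ can be written $t'+ja$, with $t'\in[ka,kb]$ and $j\in\NN$. The spectral radius in $\cA^+$ is the supremum norm on $\CC_0$, so $\lim_jN(ja)^{1/j}\le e^{-a\delta}$. Hence $N(t)\to0$.\fin

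For (b) we need two lemmas. The first produces a function which is large for a single prime, and the second grafts it onto a given symbol. Both use the classical inequality
\begin{equation}\label{sqrt}
\|(1-\chi)\,e^{-\lambda(1-\chi)}\|\le\lambda^{-1/2}\qquad(\|\chi\|\le1,\ \lambda>0).
\end{equation}
To check it, note that the coefficient of $\chi^k$ is $(1-k/\lambda)e^{-\lambda}\lambda^k/k!$, and apply the Cauchy-Schwarz inequality for the Poisson distribution.

\begin{lemma}\label{block}
Let $p$ be a prime, $a,\eta>0$ and $T\ge\log(p+1)$. There is a polynomial $\psi$ such that $\big|\,\|p^{-\psi}\|-a\big|<\eta$, while $\|e^{-t\psi}\|<\eta$ both for $t=\log n$, $2\le n<p$, and for $\log(p+1)\le t\le2T$.
\end{lemma}

\pf{Proof} Let $q$ be odd and $\omega=e^{2\pi i/q}$. For $F\in A^+$, let $F_0$ be the polynomial of degree less than $q$ which agrees with $F$ at the points $\omega^j$, and put $|F|_q=\|F_0\|\le\|F\|$. By Parseval's formula, $|F|_q\le\sqrt q\,\max_j|F(\omega^j)|$. By the value of Gauss sums, $|F|_q=\sqrt q$ if $F(\omega^j)=\omega^{j^2}$ for all $j$. Moreover,
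\begin{equation}\label{quot}
\|F\,e^{-\lambda(1-z^q)}\|\longrightarrow|F|_q\qquad(\lambda\to+\infty),
\end{equation}
uniformly on compact subsets of $A^+$. Indeed, both sides are $1$-Lipschitz in $F$, so we may assume that $F$ is a polynomial, $F=F_0+(1-z^q)F_1$. Then $\|F_0e^{-\lambda(1-z^q)}\|=\|F_0\|$, and the other term tends to $0$ by (\ref{sqrt}).

Define $R$ by $p^{-R}\sqrt q=a$, and take $q$ so large that $R>0$, $2^{-R}<\eta$ and $a\big(\frac p{p+1}\big)^R<\eta$. By Kronecker's theorem, there are real numbers $v_0,\dots,v_{q-1}$ such that $p^{-iv_j}$ is as close as we wish to $\omega^{j^2}$, and $l^{-iv_j}$ is as close as we wish to $1$ for all primes $l<p$. Let $\psi_0$ be a polynomial with $\psi_0(\omega^j)=R+iv_j$. Then $|p^{-\psi_0}|_q$ is as close as we wish to $a$, and $|n^{-\psi_0}|_q$ to $n^{-R}<\eta$ for $2\le n<p$. For $t\ge\log(p+1)$,
\[
|e^{-t\psi_0}|_q\le\sqrt q\,(p+1)^{-R}=a\Big(\frac p{p+1}\Big)^R<\eta.
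\]
By (\ref{quot}), $\psi=\psi_0+M(1-z^q)$ has the required properties for $M$ large.\fin

Let $\cG$ be the set of functions $G(z)=-\log(1-z)+B(z)$, with $B\in A^+$. For $G\in\cG$, the binomial series shows that $t\mapsto e^{-tG}$ is continuous from $(0,+\infty)$ to $A^+$.

\begin{lemma}\label{graft}
Let $G\in\cG$, $\psi\in A^+$ and $\eta>0$, and let $I\subset(0,+\infty)$ and $E\subset\DD$ be compact. There is $\widetilde G\in\cG$ such that $|\widetilde G-G|<\eta$ on $E$ and
\[
\Big|\,\|e^{-t\widetilde G}-e^{-tG}\|-\|e^{-t\psi}\|\,\Big|<\eta\qquad(t\in I).
\]
\end{lemma}

\pf{Proof} We take
\[
\widetilde G(z)=G(z)+\chi(z)\big(\psi(z^N)-G(\zeta)\big),\qquad\chi(z)=\frac1L\sum_{j=1}^L(\bar\zeta z)^j,
\]
where $\zeta\in\TT\setminus\{1\}$ and the integers $L,N$ will be chosen in this order. Note that $\|\chi\|=1$. In the algebra $A^+(\TT^2)$, with variables $(z,w)$, put
\[
D_t(z,w)=\exp\big(-t\chi(z)(\psi(w)-G(\zeta))\big)-1,
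\]
so that $e^{-t\widetilde G}-e^{-tG}=e^{-tG(z)}D_t(z,z^N)$. All the estimates below are uniform for $t\in I$.
\smallskip

\emph{Choice of $\zeta$.} Write $G(\zeta)=M+i\beta$. As $\zeta\to1$, we have $M\to+\infty$ while $\beta$ stays bounded. Now
\[
e^{-tG(\zeta)}D_t=e^{-t\psi(w)}\,e^{-tM(1-\chi)}\,e^{-t(1-\chi)(i\beta-\psi(w))}-e^{-tG(\zeta)}.
\]
The third factor on the right is $1+(1-\chi)R_t$, with $\|R_t\|$ bounded independently of $\zeta$ and $L$. The product of the first two has norm exactly $\|e^{-t\psi}\|$, since they depend on different variables and $\|e^{-tM(1-\chi)}\|=1$. By (\ref{sqrt}),
\[
\|e^{-tG(\zeta)}D_t\|=\|e^{-t\psi}\|+O(M^{-1/2}),
\]
uniformly in $L$. Fix $\zeta$ so that the error is less than $\eta/3$.
\smallskip

\emph{Choice of $L$.} Since $\|(z-\zeta)\chi\|=2/L$, we have $\|(F-F(\zeta))\chi\|\to0$ as $L\to\infty$ for every polynomial $F$, hence uniformly for $F$ in a compact subset of $A^+$. Moreover, $D_t$ is the product of $\chi$ by an element whose norm is bounded independently of $L$. So, for $L$ large,
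\[
\big\|\big(e^{-tG(z)}-e^{-tG(\zeta)}\big)D_t\big\|<\eta/3.
\]
As $|\chi(z)|\le1/(L(1-|z|))$, we also get $|\widetilde G-G|<\eta$ on $E$ for $L$ large, whatever $N$ is.
\smallskip

\emph{Choice of $N$.} The substitution $w=z^N$ is a contraction from $A^+(\TT^2)$ to $A^+$, and it preserves the norm of a given polynomial when $N$ is large. Hence $\|F(z,z^N)\|\to\|F\|$ uniformly on compact subsets of $A^+(\TT^2)$. We apply this to the functions $e^{-tG(z)}D_t$, and make a last error less than $\eta/3$.\fin

\pf{Proof of Theorem \ref{compact}(b)} Fix $\eps>0$ with $5\eps<4^{-\delta}$, and put $\eta_k=2^{-k}\eps$. Let $G_0=A-\log\frac{1-z}2$. We have $\|(1-z)^t\|=2$ for $0<t\le1$ and $\|\frac{1-z}2\|=1$, so $\|e^{-tG_0}\|\le2e^{-At}$ for all $t>0$. Choose $A>0$ so that $\|4^{-G_0}\|\le\eps$.

We construct by induction $G_k\in\cG$ such that $\|e^{-tG_k}\|\to0$ as $t\to+\infty$, such that $|G_k-G_{k-1}|<\eta_k$ for $|z|\le1-1/k$, and such that
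\begin{equation}\label{step}
\Big|\,\|n^{-G_k}-n^{-G_{k-1}}\|-a_n\mathbf 1_{\{n=p_k\}}\Big|\le4\eta_k\qquad\text{for all }n\ge2,
\end{equation}
where $p_k$ is the $k$-th prime. Given $G_{k-1}$, choose $T\ge\log(p_k+1)$ with $\|e^{-tG_{k-1}}\|\le\eta_k$ for $t\ge T$. Take $\psi$ from Lemma \ref{block}, with $p=p_k$, $a=a_{p_k}$ and $\eta=\eta_k$. Let $G_k$ be given by Lemma \ref{graft}, applied to $G_{k-1}$, $\psi$, $\eta_k$ and $I=[\log2,2T]$. Then (\ref{step}) holds when $\log n\le2T$, and $\|e^{-tG_k}\|\le3\eta_k<1$ on $[T,2T]$. Every $t\ge T$ is a sum of $\lfloor t/T\rfloor$ elements of this interval, so
\[
\|e^{-tG_k}\|\le(3\eta_k)^{\lfloor t/T\rfloor}\qquad(t\ge T).
\]
This gives the decay of $\|e^{-tG_k}\|$, and (\ref{step}) for the remaining $n$.

The $G_k$ converge locally uniformly in $\DD$ to a function $G$. By (\ref{step}), $n^{-G_k}\to n^{-G}$ in $A^+$ for each $n$. Since $4$ is composite, $\|4^{-G}\|\le5\eps<4^{-\delta}$, so $\re G>\delta$. Finally, for $n>p_k$, summing (\ref{step}) gives
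\[
\big|\,\|n^{-G}\|-a_n\big|\le\|n^{-G_k}\|+4\sum_{j>k}\eta_j.
\]
Let $n\to\infty$, then $k\to\infty$, and recall that $\|n^{-\phi}\|=\|n^{-G}\|$.\fin

\section{Concluding remarks and questions}

Lemma \ref{idem} gives a necessary condition for boundedness with no hypothesis on the symbol. Let $C_\phi$ be bounded, let $g(t)$ be the boundary value of $|2^{-\phi}|^2$ at $it$, and assume $g\not\equiv1$. Then $\|g^n\|\le\|C_\phi\|^2$ and $\cM(g^n)\le\cM(g)<1$, so that $\cM(g^{2n})\le(1-c)\cM(g^n)$ for some $c>0$. Hence $\cM(g^n)=O(n^{-\gamma})$ for some $\gamma>0$, and the set $\{g\ge1-\eps\}$ has upper density $O(\eps^\gamma)$.
\smallskip

It is asked in \cite[Section 5]{BFLQ} whether every automorphism $C_\phi$ of $A^+(\TT^\infty)$ is given by $\phi(z)=(\epsilon_jz_{\sigma(j)})_j$, with $|\epsilon_j|=1$ and $\sigma$ a permutation. Let us note that the answer is positive. Each $\zeta\in\TT^\infty$ is the only maximum point of $|\sum_j2^{-j}(1+\bar\zeta_jz_j)|$ on the spectrum $\overline\DD^{\,\infty}$, so $\TT^\infty$ is the Shilov boundary, and $\phi$ and $\phi^{-1}$ preserve it. By \cite[Theorem 20(a)]{BFLQ}, a consequence of the Beurling-Helson theorem, the coordinates of a symbol which preserves $\TT^\infty$ are unimodular multiples of monomials. Thus $C_\phi$ induces an automorphism of the multiplicative monoid of monomials, and it must permute the irreducible elements $z_j$.
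\smallskip

We end with two questions.
\begin{itemize}
\item[a)] Is there a usable criterion for boundedness when $\varphi$ involves infinitely many primes and converges absolutely beyond the imaginary axis? By Proposition \ref{limits}(b), it would have to depend on more than the orders of magnitude of $\re h$ and $|h|$.
\item[b)] If $\varphi$ is a Dirichlet polynomial with $\min\re\Phi=0$, does one always have $\|n^{-\phi}\|\asymp(\log n)^a(\log\log n)^b$, with $a$ rational and $b$ an integer?
\end{itemize}

\end{document}
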